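\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{On cubic fourfolds and elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\prim}{\mathrm{primitive}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{warn*}{Warning}

\begin{document}

\begin{abstract}
We prove that the primitive cohomology of every smooth complex cubic fourfold, rational or not, embeds as a rational Hodge structure in the (twisted) middle cohomology of a projective elliptic surface. The surface is built from a one-parameter family of singular hyperplane sections.
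\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} proved that the very general cubic fourfold is irrational. Gu\'er\'e \cite{G1} then showed that the primitive cohomology of a rational cubic fourfold is, up to a twist, the second cohomology of a K3 surface, and he has since given an integral refinement \cite{G2}. By \cite{OAI}, the existence of an associated K3 surface does not imply rationality.

The role of quantum cohomology in \cite{G1} is to exclude the other surfaces that could carry the cohomology of the cubic in a weak factorization. One may ask which of these surfaces are already excluded by their rational Hodge structures. Surfaces of general type are not: by \cite{BD} and the Lefschetz theorem, it suffices to take a complete intersection surface in the variety of lines. We show that elliptic surfaces are not excluded either.

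\begin{thm*}[see Theorem \ref{main}]
For every smooth complex cubic fourfold $X$, there exist a smooth projective surface $\Sigma$, carrying an elliptic fibration with a section, and an injective morphism of Hodge structures
$$H^4(X,\QQ)_\prim \hookrightarrow H^2(\Sigma,\QQ)(-1).$$
\end{thm*}

The hyperplane sections of $X$ depend on five parameters, and their intermediate Jacobians have dimension five. Imposing four nodes leaves one parameter and an elliptic curve. We prove that the resulting elliptic surface retains the transcendental cohomology of $X$.

\begin{rem*}
The construction is modelled on the Bogomolov--Mumford argument, written in \cite{MM}, that a K3 surface is swept out by curves of geometric genus one. The closest result that we know for cubic fourfolds is due to Nesterov--Oberdieck \cite{NO}, who describe a one-parameter family of elliptic curves in the variety of lines of a very general cubic. We use neither result.
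\end{rem*}

\begin{warn*}
This result is modest. It gives no new obstruction to rationality, and it does not supersede \cite{G1}. In particular it falls short of the main open problem in the subject, the stable irrationality of very general cubics of dimension at least four. The corresponding statement is known for cubic threefolds \cite{EGFS} and in every degree at least four \cite{Hot,BBPZ}. We were not able to prove it for cubic fourfolds.
\end{warn*}

\section{Singular hyperplane sections}
All varieties are complex, cohomology has rational coefficients, and $W$ denotes the weight filtration. The Gauss map of a smooth cubic fourfold is finite, so each of its hyperplane sections has isolated singularities. In particular, these sections are irreducible and reduced.

\subsection{Cubic threefolds with four nodes}
\begin{dfn}[Tetrahedral cubic]
A cubic threefold in $\PP^4$ is \textit{tetrahedral} if its singular locus consists of four nodes that span a $\PP^3$.
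\end{dfn}

\begin{lem}\label{exists}
Some smooth cubic fourfold has a tetrahedral hyperplane section.
\end{lem}

\begin{proof}
Consider the cubics in $\PP^4$ that are singular at the coordinate points $p_0,\dotsc,p_3$. This linear system is spanned by the monomials
$$x_ix_jx_k~,\quad x_ix_jx_4~,\quad x_ix_4^2~,\quad x_4^3,$$
with $i,j,k$ distinct in $\{0,1,2,3\}$. Its base locus is the union of the six lines $p_ip_j$. At a point of the line $p_ip_j$ other than $p_i$ and $p_j$, the derivative of a general member $f$ with respect to $x_4$ is a non-zero multiple of $x_ix_j$, so it does not vanish. At $p_i$, the quadratic part of $f$ is non-degenerate, since this holds for
$$x_0x_1x_2+x_0x_1x_3+x_0x_2x_3+x_1x_2x_3+(x_0+x_1+x_2+x_3)x_4^2.$$
By Bertini's theorem, $Y:=\{f=0\}$ is tetrahedral.

For a general quadric $Q$ in $x_0,\dotsc,x_5$, the cubic $\{f+x_5Q=0\}$ is smooth outside $Y$, again by Bertini's theorem. It is smooth at the smooth points of $Y$, and at each $p_i$ because $Q(p_i)\neq 0$.
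\end{proof}

\begin{lem}\label{nodal}
If $Y$ is tetrahedral, then $W_2H^3(Y)\simeq \QQ(-1)^4$ and $\dim \Gr^W_3H^3(Y)=2$.
\end{lem}

\begin{proof}
For a nodal hypersurface of degree $d$ in $\PP^4$, the integer $b_4-1$ is the number of nodes minus the number of conditions that they impose on forms of degree $2d-5$, see \cite{Dimca}. Here $2d-5=1$ and the nodes are linearly independent, so $b_4(Y)=1$.

Let $Y'$ be a nearby smooth cubic. The exact sequence of vanishing cycles
$$0\to H^3(Y)\to H^3(Y')\to \QQ^4\to H^4(Y)\to H^4(Y')\to 0$$
shows that the four vanishing cycles are independent. They span an isotropic subspace $V$ of the ten-dimensional space $H^3(Y')$, and $H^3(Y)=V^\perp$. By the Picard--Lefschetz formula, the limit mixed Hodge structure has $W_2=V\simeq\QQ(-1)^4$ and $W_3=V^\perp$. The claim follows.
\end{proof}

\subsection{Limits of tetrahedral cubics}
\begin{lem}\label{limit}
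Let $Y_0$ be a cubic threefold with isolated singularities that lies in the closure of the set of tetrahedral cubics. Then $\dim \Gr^W_3H^3(Y_0)\leq 2$.
\end{lem}

\begin{proof}
Choose a family of cubics $(Y_s)$ over a smooth pointed algebraic curve, with central fiber $Y_0$ and with $Y_s$ tetrahedral for $s\neq 0$. The specialization map
$$\mathrm{sp}\colon H^3(Y_0)\to H^3(Y_s)_{\lim}$$
is a morphism of mixed Hodge structures, see \cite{SZ,Saito}. Its composition with the specialization from $Y_s$ to a nearby smooth cubic $Y'$ is the specialization from $Y_0$ to $Y'$. The latter is injective, because the Milnor fiber of an isolated threefold hypersurface singularity is $2$-connected. Hence $\mathrm{sp}$ is injective.

By Lemma \ref{nodal}, the target of $\mathrm{sp}$ is an extension of a two-dimensional mixed Hodge structure by $\QQ(-1)^4$. Its graded piece of weight $3$ therefore has dimension at most $2$. We conclude by exactness of $\Gr^W_3$.
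\end{proof}

\begin{pro}\label{curve}
For every smooth cubic fourfold $X$, there is an irreducible projective curve in the dual space $\check{\PP}^5$ all of whose points $H$ satisfy
$$\dim \Gr^W_3H^3(X\cap H)\leq 2.$$
\end{pro}

\begin{proof}
Let $B$ be the space of smooth cubics in $\PP^5$, and let $Z^\circ\subset B\times\check{\PP}^5$ be the set of pairs whose intersection is tetrahedral. Take the pair $(X_0,H_0)$ constructed in Lemma \ref{exists}, with $H_0=\{x_5=0\}$.

For each $0\leq i\leq 3$, the function $x_5/x_i$ on $X_0$ has a non-degenerate critical point at $p_i$. For $X'$ close to $X_0$ and for a small linear form $\ell$ in $x_0,\dotsc,x_4$, the function $(x_5+\ell)/x_i$ on $X'$ thus has a unique critical point near $p_i$. Denote its critical value by $t_i(X',\ell)$. Near $(X_0,H_0)$, the set $Z^\circ$ is defined by the holomorphic equations $t_0=\dotsb=t_3=0$.

The differential of $t_i$ in the direction $\ell$ is $(\ell/x_i)(p_i)$. These four linear forms are independent. Consequently $Z^\circ\to B$ is smooth of relative dimension one at $(X_0,H_0)$.

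Let $Z$ be the irreducible component of the closure of $Z^\circ$ through this point. The morphism $Z\to B$ is proper and dominant, and $\dim Z=\dim B+1$. So every fiber contains a curve, and Lemma \ref{limit} applies to each point of this curve.
\end{proof}

\section{Sweeping out the fourfold}
\begin{nt}
Let $X$ be a smooth cubic fourfold. We denote by $T\subset H^4(X)$ the orthogonal complement of the Hodge classes. It lies in the primitive cohomology, and the intersection form is non-degenerate on it. Since $h^{3,1}(X)=1$ and $T$ has no Hodge class, the Hodge structure $T$ is simple and contains $H^{3,1}(X)$.
\end{nt}

\subsection{Vanishing on hyperplane sections}
\begin{lem}\label{vanish}
The restriction of $T$ to any hyperplane section $Y\subset X$ is zero. Furthermore, every resolution $\widetilde{Y}$ of $Y$ satisfies $h^{3,0}(\widetilde{Y})=0$.
\end{lem}

\begin{proof}
Since $Y$ has isolated singularities, it is smooth, or has a double point, or is a cone over a smooth cubic surface. In each case it is unirational. Thus
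$$h^{3,0}(\widetilde{Y})=0 \quad\textrm{and}\quad h^{3,1}(\widetilde{Y})=h^{2,0}(\widetilde{Y})=0.$$
As $T$ is simple, the morphism $T\to H^4(\widetilde{Y})$ vanishes. The kernel of $H^4(Y)\to H^4(\widetilde{Y})$ is $W_3H^4(Y)$ by \cite[Proposition 8.2.5]{Del}. The image of $T$ in $H^4(Y)$ is pure of weight $4$ and lies in this kernel, so it is zero.
\end{proof}

\subsection{A curve of hyperplanes}
Let $\Gamma$ be a smooth connected projective curve with a non-constant morphism $t\mapsto H_t$ to $\check{\PP}^5$. We set
$$\cY:=\left\lbrace (x,t)\in X\times\Gamma ~|~ x\in H_t\right\rbrace,$$
with projection $\pi\colon\cY\to\Gamma$ and fibers $Y_t$. It is an irreducible fourfold. Choose a projective resolution $\widetilde{\cY}\to\cY$, and denote the induced morphisms by
$$f\colon\widetilde{\cY}\to X \quad\textrm{and}\quad \widetilde{\pi}\colon\widetilde{\cY}\to\Gamma.$$
The morphism $f$ is generically finite. Its degree $m>0$ is the degree of $\mathcal{O}_{\check{\PP}^5}(1)$ on $\Gamma$.

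We fix a non-empty affine open subset $U\subset\Gamma$ over which $\widetilde{\pi}$ is smooth, the sheaves $R^i\pi_*\QQ$ are locally constant, and each $\widetilde{Y}_t\to Y_t$ is a resolution. On $U$ we define
$$\cV:=\mathrm{Im}\left(R^3\pi_*\QQ\to R^3\widetilde{\pi}_*\QQ\right).$$
By \cite[Proposition 8.2.5]{Del}, its fiber at $t$ is $\Gr^W_3H^3(Y_t)$. It is a sub-variation of Hodge structure of $R^3\widetilde{\pi}_*\QQ$, hence a direct summand. By Lemma \ref{vanish}, its only Hodge types are $(2,1)$ and $(1,2)$.

Below we use that the cohomology of a polarizable variation of Hodge structure on a curve carries a mixed Hodge structure, compatible with the Leray spectral sequence of a smooth projective morphism, see \cite{Zucker,Saito}.

\begin{pro}\label{sweep}
There is an injective morphism of mixed Hodge structures
$$T\hookrightarrow H^1(U,\cV).$$
\end{pro}

\begin{proof}
We first show that $T\to H^4(\widetilde{\cY}_U)$ is injective. Let $a\in T$ be in its kernel. Then the Poincar\'e dual of $f^*a$ comes from the homology of the fibers over $\Gamma-U$. Each of these fibers maps into a hyperplane section of $X$. For any $b\in T$, the class $f^*b$ therefore vanishes on them by Lemma \ref{vanish}, and we obtain
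$$m\int_X a\cup b=\int_{\widetilde{\cY}} f^*a\cup f^*b=0.$$
Since the intersection form is non-degenerate on $T$, we get $a=0$.

As $U$ is an affine curve, the Leray spectral sequence reduces to
$$0\to H^1(U,R^3\pi_*\QQ)\to H^4(\cY_U)\to H^0(U,R^4\pi_*\QQ)\to 0,$$
and similarly for $\widetilde{\pi}$. By Lemma \ref{vanish}, the image of $T$ in $H^4(\cY_U)$ lies in the left-hand term. By functoriality, its image in $H^4(\widetilde{\cY}_U)$ lies in the direct summand $H^1(U,\cV)$ of $H^1(U,R^3\widetilde{\pi}_*\QQ)$. This is a mixed Hodge substructure of $H^4(\widetilde{\cY}_U)$, which proves the claim.
\end{proof}

\section{Elliptic surfaces}
\subsection{Cubic fourfolds}
\begin{thm}\label{main}
For every smooth cubic fourfold $X$, there exist a smooth projective surface $\Sigma$, carrying an elliptic fibration with a section, and an injective morphism of Hodge structures
$$H^4(X,\QQ)_\prim \hookrightarrow H^2(\Sigma,\QQ)(-1).$$
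\end{thm}

\begin{proof}
Let $\Gamma$ be the normalization of the curve given by Proposition \ref{curve}. Then $\cV$ has rank at most $2$. Its rank is even since its weight is odd, and it is non-zero by Proposition \ref{sweep}. Thus $\cV(1)$ is a polarizable variation of Hodge structure of rank $2$ and of types $(1,0)$ and $(0,1)$.

The integral cohomology of the fibers of $\widetilde{\pi}$ provides a lattice in $\cV$, and hence a holomorphic family of elliptic curves on $U$. This family is algebraic, by Borel's theorem \cite{Borel} applied to the period map on a finite \'etale cover with a level structure. We obtain an elliptic curve $e\colon\Sigma_U\to U$ with $R^1e_*\QQ\simeq\cV(1)$. Let $\Sigma'\to\Gamma$ be a smooth projective compactification.

Proposition \ref{sweep} and the Leray spectral sequence for $e$ give injective morphisms of mixed Hodge structures
$$T(1)\hookrightarrow H^1(U,R^1e_*\QQ)\hookrightarrow H^2(\Sigma_U).$$
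Since $T(1)$ is pure of weight $2$, its image lies in $W_2H^2(\Sigma_U)$, which is the image of $H^2(\Sigma')$. Polarizable Hodge structures are semisimple, so $T(1)$ embeds in $H^2(\Sigma')$.

Finally, we have $H^4(X)_\prim\simeq T\oplus\QQ(-2)^r$ for some $r\geq 0$. We take for $\Sigma$ the blow-up of $\Sigma'$ at $r$ points.
\end{proof}

\begin{rem}
If $X$ has no primitive Hodge class, then $h^{2,0}(\Sigma)\geq 2$. Indeed, suppose that $h^{2,0}(\Sigma)=1$. Noether's formula on the minimal model gives $b_2=22-8q-K^2\leq 22$. The transcendental part of $H^2(\Sigma)$ then has dimension at most $21$, whereas $\dim T=22$.
\end{rem}

\subsection{Blow-up centers}
\begin{cor}
For every smooth cubic fourfold $X$, there is a rational fourfold $M$, obtained from $\PP^4$ by blowing up finitely many points and then one smooth elliptic surface, such that $H^4(X,\QQ)$ is a direct summand of the Hodge structure $H^4(M,\QQ)$.
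\end{cor}

\begin{proof}
Let $\Sigma$ be as in Theorem \ref{main}. A general projection of $\Sigma$ to $\PP^4$ is an immersion with finitely many transverse double points. After blowing up these points, the strict transform $\widehat{\Sigma}$ is smooth, and it is a blow-up of $\Sigma$. Let $M$ be the blow-up along $\widehat{\Sigma}$. Then $H^4(M)$ contains $\QQ(-2)\oplus H^2(\Sigma)(-1)$, and hence $H^4(X)$.
\end{proof}

\end{document}
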